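\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title[A quantitative ergodic theorem for trimmed sums]{A short proof of a quantitative\\ ergodic theorem for trimmed sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By telescoping cubes we give a short proof of Haynes's quantitative ergodic theorem for trimmed Birkhoff sums, and we remove its growth conditions. The mixing hypothesis of that theorem, as stated, excludes infinite partitions. Under the natural hypothesis which admits them we show that the stated error term is false, and we prove a corrected one by the same method.
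\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a map which preserves a probability measure $\mu$ on $X$, and for measurable $f:X\to[0,\infty)$ write
\[S_Nf(x)=\sum_{n=0}^{N-1}f(T^nx)\quad\text{and}\quad M_Nf(x)=\max_{0\le n<N}f(T^nx).\]
For ergodic $T$ and integrable $f$, Birkhoff's theorem gives the almost sure size of $S_Nf$. When $f$ is not integrable, no normalization makes $S_Nf$ converge a.e.\ to $1$, by a theorem of Aaronson \cite{Aaronson}. Diamond and Vaaler \cite{DV} discovered that for the partial quotients of continued fractions the largest term is the only obstruction, so that $S_Nf-M_Nf$ does obey a strong law. Their theorem has been carried over to many other systems (see \cite{AN,NN} and, recently, \cite{TS}), and Haynes \cite{Haynes} gave a general version with an error term.

Our purpose is to give a simpler proof of Haynes's main theorem \cite[Theorem 2]{Haynes}. Numbering and comments refer to the arXiv version of that paper, which is the one we have examined.

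Let $\A=\{A_i\}$ be a finite or countable partition of $X$ into sets of positive measure, and let $g:\N\to[0,\infty)$ satisfy $g(N)=o(N)$. The mixing hypothesis in \cite{Haynes} is
\begin{equation}\label{H0}
\sum_{n=0}^N\left(\frac{\mu(A_i\cap T^{-n}A_j)}{\mu(A_i)\mu(A_j)}-1\right)\le g(N)\quad\text{for all } i,j \text{ and all } N\ge1.
\end{equation}
Let $f:X\to[0,\infty)$ be constant on each $A_i$ and, to avoid a triviality, not identically zero. Assume that $f\in\mathrm{L}^{\phi,w}$ for an increasing function $\phi:\R^+\to\R^+$, meaning that $\phi(\lambda)\mu\{f>\lambda\}$ is bounded. Fix $\epsilon>0$, and put $\tau(1)=0$ and $\tau(N)=\phi^{-1}(N\log^{1/2+\epsilon}N)$ for $N\ge2$. All that we use about $\tau$ is that it is non-decreasing, that it tends to infinity, and that
\begin{equation}\label{tail}
\mu\{f>\tau(N)\}\ll\frac{1}{N\log^{1/2+\epsilon}N}.
\end{equation}
Following \cite{Haynes}, define
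\[F_1(N)=\int_{\{f\le\tau(N)\}}f\,d\mu,\qquad F_2(N)=\int_{\{f\le\tau(N)\}}f^2\,d\mu,\]
\[G(N)=\sum_{n=1}^Ng(n),\qquad F_3(N)=F_1(N)^2(N+G(N))+F_2(N).\]
All estimates are for $N\to\infty$.

\begin{theorem}\label{thmmain}
If \eqref{H0} holds then there is a function $\delta:X\times\N\to\{0,1\}$ such that, for a.e.\ $x$,
\begin{equation}\label{conclusion}
S_Nf(x)=NF_1(N)+\delta(x,N)M_Nf(x)+O\left(F_3(N)^{2/3}\log^{1/3+\epsilon}F_3(N)\right).
\end{equation}
\end{theorem}

This is \cite[Theorem 2]{Haynes} without the growth conditions
\begin{equation}\label{growth}
(N+1)F_1(N+1)-NF_1(N)\ll F_3(N+1)-F_3(N)\ll F_3(N)^{2/3}
\end{equation}
assumed there. We allow implied constants to depend on $x$. This loses nothing in \eqref{conclusion}, since our proof gives it with $o$ in place of $O$.

The term $n=0$ makes \eqref{H0} more restrictive than it looks. Taking $i=j$ and $N=1$ gives
\begin{equation}\label{finite}
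\mu(A_i)\ge\frac1{g(1)+2}\quad\text{for every } i,
\end{equation}
so $\A$ has to be finite. The applications in \cite{Haynes} involve infinite partitions, and for them the hypothesis must be
\begin{equation}\label{H1}
\sum_{n=1}^N\left(\frac{\mu(A_i\cap T^{-n}A_j)}{\mu(A_i)\mu(A_j)}-1\right)\le g(N)\quad\text{for all } i,j \text{ and all } N\ge1.
\end{equation}
Note that \eqref{H0} implies \eqref{H1} with $g+1$ in place of $g$. Under \eqref{H1} the estimate \eqref{conclusion} is false in general, as Theorem \ref{thmexample} will show. The diagonal terms contribute $NF_2(N)$ to the second moment of the truncated sum, whereas $F_3$ allows only $F_2(N)$ for them, and without \eqref{finite} the difference cannot be absorbed. With this factor of $N$ restored, our method works for all partitions and again needs no growth conditions.

\begin{theorem}\label{thmgeneral}
Suppose that \eqref{H1} holds, and let
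\[V(N)=F_1(N)^2(N+G(N))+NF_2(N)\quad\text{and}\quad L(N)=\log^{1+\epsilon}V(N).\]
Define $\delta(x,N)$ to be $1$ if $M_Nf(x)>\tau(N)$ and $0$ otherwise. Then for a.e.\ $x$,
\begin{align*}
S_Nf(x)={}&NF_1(N)+\delta(x,N)M_Nf(x)\\
&+O\left(\big(NF_1(N)V(N)L(N)\big)^{1/3}+\big(V(N)L(N)\big)^{1/2}\right).
\end{align*}
In particular the error is $o\big(V(N)^{2/3}\log^{1/3+\epsilon}V(N)\big)$.
\end{theorem}

Under \eqref{H0} we have $F_2\le(g(1)+2)F_1^2$ by \eqref{finite}, and hence $V\ll F_3$. So Theorem \ref{thmgeneral} contains Theorem \ref{thmmain}, although we prove the latter directly as well. Theorem \ref{thmgeneral} also gives the law of Diamond and Vaaler with a remainder.

\begin{corollary}\label{corcf}
For every $\epsilon>0$, the partial quotients of Lebesgue almost every $x\in(0,1)$ satisfy
\[\sum_{n=1}^Na_n(x)-\max_{1\le n\le N}a_n(x)=\frac{N\log N}{\log2}+O\left(N\log^{5/6+\epsilon}N\right).\]
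\end{corollary}

The proof in \cite{Haynes} applies Chebyshev's inequality along a sequence of times adapted to the error term, and it uses \eqref{growth} to fill in the gaps. We use instead the identity
\begin{equation}\label{cubes}
u^3-w^3=(u-w)(u^2+uw+w^2),\quad\text{where}\quad 0\le u^2+uw+w^2\le2(u^2+w^2).
\end{equation}
After telescoping, it bounds the cube of the deviation at any time by a sum of squares, which can simply be integrated. No gaps are left to fill, and the exponent $1/3$ appears by itself.

Several of the ideas are borrowed. Truncating at a level which at most one term exceeds is the strategy of \cite{DV} and \cite{Haynes}. Obtaining a strong law from an a.e.\ convergent series of squares is the idea of Davenport, Erd\H{o}s and LeVeque \cite{DEL} (see also \cite{Lyons}). Telescoping proofs of maximal inequalities are associated with Garsia \cite{Garsia}, and the use of monotonicity in place of independence is familiar from Etemadi \cite{Etemadi}.

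Our last result shows that the passage from $F_3$ to $V$ is not a defect of the method.

\begin{theorem}\label{thmexample}
Let $T$ be the Gauss map, $\mu$ the Gauss measure, $f=a_1$, $A_i=\{f=i\}$, $\phi(\lambda)=\lambda$ and $0<\epsilon\le1$. With $g$ equal to a suitable constant, \eqref{H1} and \eqref{growth} hold and $F_3(N)\asymp N\log^2N$. However, for every $\delta:X\times\N\to\{0,1\}$ we have
\[\liminf_{N\to\infty}\frac{S_Nf(x)-NF_1(N)-\delta(x,N)M_Nf(x)}{N\log\log N}<0\]
for all $x$ in a set of measure at least $1/2$.
\end{theorem}

Thus the error term $O(N^{2/3}\log^{5/3+\epsilon}N)$ stated for continued fractions in \cite[Corollary 1]{Haynes} is incorrect. This agrees with the stable limit law for sums of partial quotients (see \cite{Hensley}), in which the fluctuations have order $N$.

\section{Proof of Theorem \ref{thmmain}}
We begin with a variance bound which serves for all three theorems. Assume \eqref{H1}, and let $h$ be a bounded function taking the value $c_i\ge0$ on $A_i$. Multiplying \eqref{H1} by $c_ic_j\mu(A_i)\mu(A_j)$, summing over $i$ and $j$, and using the invariance of $\mu$, we get
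\begin{equation}\label{pairs}
\int(h\circ T^n)\,S_nh\,d\mu=\sum_{k=1}^n\int h\cdot(h\circ T^k)\,d\mu\le(n+g(n))\left(\int h\,d\mu\right)^2.
\end{equation}
Since $(S_Nh)^2=S_N(h^2)+2\sum_{n=1}^{N-1}(h\circ T^n)S_nh$ and $2\sum_{n=1}^{N-1}n\le N^2$, it follows that
\begin{equation}\label{variance}
\Var(S_Nh)\le N\int h^2\,d\mu+2G(N)\left(\int h\,d\mu\right)^2.
\end{equation}

Now assume \eqref{H0}. By \eqref{finite} the function $f$ is bounded, say by $B$. Put $Z_n=S_nf-n\int f\,d\mu$, with $Z_0=0$. As $|Z_n-Z_{n-1}|\le B$, identity \eqref{cubes} gives
\[|Z_N|^3\le\sum_{n=1}^N|Z_n^3-Z_{n-1}^3|\le4B\sum_{n=1}^NZ_n^2.\]
By \eqref{variance}, with $g+1$ in place of $g$, we have $\int Z_n^2\,d\mu\ll n+G(n)$. Hence the series
\[\sum_{n=1}^\infty\frac{Z_n^2}{n(n+G(n))\log^{1+\epsilon}(n+1)}\]
has finite integral and converges a.e. Its denominators increase, so for a.e.\ $x$
\[|Z_N|^3\ll N(N+G(N))\log^{1+\epsilon}N.\]
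Once $\tau(N)\ge B$ we have $F_1(N)=\int f\,d\mu>0$, and so $N\le N+G(N)\ll F_3(N)$. Therefore $Z_N\ll F_3(N)^{2/3}\log^{(1+\epsilon)/3}F_3(N)$, which proves \eqref{conclusion} with $\delta=0$.\qed

\section{Proofs of Theorem \ref{thmgeneral} and Corollary \ref{corcf}}
For unbounded $f$ the increments of the deviations are controlled only from below. This is still enough for \eqref{cubes} to be applied.

\begin{lemma}\label{lemcubes}
Let $0=Y_0\le Y_1\le\cdots$ be functions in $\mathrm{L}^2$ with means $m_N$. Suppose that $\Var(Y_N)\le v_N$, where $v_N$ is non-decreasing and $m_Nv_N\to\infty$. Then, with $\ell_N=\log^{1+\epsilon}(m_Nv_N)$,
\[Y_N-m_N=O\left((m_Nv_N\ell_N)^{1/3}+(v_N\ell_N)^{1/2}\right)\quad\text{a.e.}\]
\end{lemma}

\begin{proof}
Put $Z_n=Y_n-m_n$ and
\[Q_N=2\sum_{n=1}^N(m_n-m_{n-1})(Z_n^2+Z_{n-1}^2),\quad\text{so that}\quad\int Q_N\,d\mu\le4m_Nv_N.\]
Since $Z_n-Z_{n-1}\ge-(m_n-m_{n-1})$, identity \eqref{cubes} shows that $Z_n^3+Q_n$ is non-decreasing, and it starts at $0$. For $N\le R$ we therefore have $-Q_R\le Z_N^3\le Z_R^3+Q_R$, whence
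\begin{equation}\label{maximal}
|Z_N|\le Q_R^{1/3}+|Z_R|.
\end{equation}
For large $k$ let $R(k)$ be the last index $R$ with $m_Rv_R\le2^k$. The series
\[\sum_k\frac1{k^{1+\epsilon}}\left(\frac{Q_{R(k)}}{2^k}+\frac{Z_{R(k)}^2}{v_{R(k)}}\right)\]
has finite integral, so a.e.\ we have $Q_{R(k)}\ll2^kk^{1+\epsilon}$ and $Z_{R(k)}^2\ll v_{R(k)}k^{1+\epsilon}$. Given a large $N$, choose $k$ with $2^{k-1}<m_Nv_N\le2^k$. Then $N\le R(k)$, $k^{1+\epsilon}\ll\ell_N$, and $v_{R(k)}\le2^k/m_N<2v_N$. The lemma follows from \eqref{maximal} with $R=R(k)$.
\end{proof}

The next lemma is the counterpart of \cite[Lemma 1]{Haynes}. It can be read off from \eqref{pairs}, without passing to dyadic blocks.

\begin{lemma}\label{lemone}
Assume \eqref{H1}. For a.e.\ $x$ and all sufficiently large $N$, at most one of the numbers $f(T^nx)$, $0\le n<N$, exceeds $\tau(N)$.
\end{lemma}

\begin{proof}
Let $h_n$ be the indicator function of $\{f>\tau(n)\}$. By \eqref{pairs} and \eqref{tail},
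\[\int\sum_{n\ge2}(h_n\circ T^n)\,S_nh_n\,d\mu\ll\sum_{n\ge2}\frac1{n\log^{1+2\epsilon}n}<\infty.\]
The sum on the left counts the pairs $m<n$, $n\ge2$, for which both $f(T^mx)$ and $f(T^nx)$ exceed $\tau(n)$. So for a.e.\ $x$ there are only finitely many such pairs. Any pair $m<n<N$ whose two values exceed $\tau(N)$ is either one of these or $(0,1)$. Since $\tau(N)\to\infty$, each of these finitely many pairs can occur for only finitely many $N$.
\end{proof}

To prove Theorem \ref{thmgeneral} take $Y_N=S_N(f\cdot\mathbf{1}_{\{f\le\tau(N)\}})$, which is non-decreasing in $N$. Lemma \ref{lemone} says that for a.e.\ $x$ and all large $N$,
\[S_Nf(x)=Y_N(x)+\delta(x,N)M_Nf(x).\]
By \eqref{variance}, Lemma \ref{lemcubes} applies with $m_N=NF_1(N)$ and $v_N=2V(N)$. As $F_1(N)$ is eventually bounded away from $0$, we have $N\ll m_N\ll V(N)$ and hence $\ell_N\ll L(N)$. Both assertions of the theorem follow.\qed

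For Corollary \ref{corcf} let $X=(0,1)\setminus\mathbb{Q}$, $Tx=\{1/x\}$, $d\mu=dx/((1+x)\log2)$, $f(x)=a_1(x)=\lfloor1/x\rfloor$ and $A_i=\{f=i\}$. We quote one classical fact \cite[Section 1.3]{IK}: $T$ preserves $\mu$, and there are $C>0$ and $0<\rho<1$ such that
\[|\mu(A_i\cap T^{-n}A_j)-\mu(A_i)\mu(A_j)|\le C\rho^n\mu(A_i)\mu(A_j)\quad\text{for all } i,j,n\ge1.\]
Thus \eqref{H1} holds with $g$ constant. Direct integration gives $\mu(A_i)=1/(i^2\log2)+O(i^{-3})$ and, for $t\ge1$,
\begin{equation}\label{gauss}
\mu\{f>t\}\le\frac2t,\qquad\int_{\{f\le t\}}f\,d\mu=\frac{\log t}{\log2}+O(1),\qquad\int_{\{f\le t\}}f^2\,d\mu\ll t.
\end{equation}
With $\phi(\lambda)=\lambda$ we therefore have
\begin{equation}\label{gaussmean}
NF_1(N)=\frac{N\log N+(1/2+\epsilon)N\log\log N}{\log2}+O(N)
\end{equation}
and $V(N)\ll N^2\log^{1/2+\epsilon}N$. The error in Theorem \ref{thmgeneral} is then $O(N\log^{5/6+\epsilon}N)$. This absorbs the term of size $N\log\log N$ in \eqref{gaussmean}. It also absorbs $M_Nf(x)$ when $\delta(x,N)=0$, because in that case $M_Nf(x)\le N\log^{1/2+\epsilon}N$.\qed

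\section{Proof of Theorem \ref{thmexample}}
We have just seen that \eqref{H1} holds with $g$ constant, so $F_3(N)=(1+g)NF_1(N)^2+F_2(N)$. By \eqref{gauss}, and since $\epsilon\le1$, this is $\asymp N\log^2N$. The interval $(\tau(N),\tau(N+1)]$ contains $O(\log^{1/2+\epsilon}N)$ integers, each of which adds $O(1/\tau(N))$ to $F_1$ and $O(1)$ to $F_2$. Hence
\[F_1(N+1)-F_1(N)\ll1/N\quad\text{and}\quad F_2(N+1)-F_2(N)\ll\log^{3/2}N.\]
It follows that the first member of \eqref{growth} is $O(\log N)$ and the second is $\asymp\log^2N$, so \eqref{growth} holds.

Now let $h=f\cdot\mathbf{1}_{\{f\le8N\}}$. By \eqref{gauss}, $S_Nf=S_Nh$ outside a set of measure at most $1/4$. By \eqref{gauss} and \eqref{variance}, $S_Nh$ has mean $N\log N/\log2+O(N)$ and variance $O(N^2)$. Chebyshev's inequality then provides a constant $K$ such that the sets
\[E_N=\left\{x\in X:S_Nf(x)\le\frac{N\log N}{\log2}+KN\right\}\]
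all have measure at least $1/2$. The points which lie in infinitely many $E_N$ therefore form a set of measure at least $1/2$. For $x\in E_N$, whatever the value of $\delta(x,N)$, equation \eqref{gaussmean} gives
\[S_Nf(x)-NF_1(N)-\delta(x,N)M_Nf(x)\le-\frac{1/2+\epsilon}{\log2}\,N\log\log N+O(N),\]
and the theorem follows.\qed

\end{document}
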